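\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\jb}{{\bar\jmath}}

\numberwithin{equation}{section}

\begin{document}

\title[Green--Kubo exponents in a magnetic field]{A short proof of the Green--Kubo
exponents for noisy charged harmonic oscillators in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice of charged harmonic oscillators in a magnetic field, with random
exchanges of velocities. Saito and Sasada determined the growth of its Green--Kubo
integral in every dimension, and found the order $t^{1/4}$ for a uniformly charged
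chain moving in a plane. We give one short proof of their microcanonical and canonical
theorems. At each wave number the magnetic part of the current evolves in a
six-dimensional space, where we bound the resolvent from both sides without computing
it. Positive definiteness then gives the growth in time, and no Laplace transform is
inverted. For alternate charges the proof yields the order $t^{1/2}$ for every noise
strength $\ga>0$. Saito and Sasada proved this for $\ga\le1$ and conjectured it in
general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and summary}

Harmonic lattices with a conservative noise are among the few systems for which
anomalous heat transport can be proved. The anomaly is measured by the Green--Kubo
integral $\kappa(t)$, which is proportional to the variance, per site and per unit
time, of the total energy current integrated up to time $t$. For the unpinned lattice
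with a noise conserving energy and momentum, Basile, Bernardin and Olla \cite{BBO}
showed that the current correlation decays like $s^{-d/2}$. Thus $\kappa(t)$ has order
$t^{1/2}$ if $d=1$, has order $\log t$ if $d=2$, and is bounded if $d\ge3$.

Tamaki, Sasada and Saito \cite{TSS} added a magnetic field to a chain moving in a
plane. They found that the exponent $1/2$ becomes $1/4$ for equal charges, and is
unchanged for charges of alternating sign. Saito and Sasada \cite{SS} gave complete
proofs and treated uniform charges in all dimensions. Later work derived a fractional
diffusion equation for the energy through a kinetic limit \cite{SSS}, and described the
crossover in a weak field \cite{C}.

The only proof of the theorems of \cite{SS} that we know of is the one in
\cite{TSS,SS}. It solves the resolvent equation for the current explicitly, separately
for each charge pattern. The Laplace transform of the correlation is then an integral
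of rational functions with denominators of degree four or six, and it is inverted by
locating the poles and estimating each residue. For alternate charges the poles are
controlled in \cite{SS} only when the noise strength satisfies $\ga\le1$. That proof
also uses an equivalence of ensembles, a compactness argument for the infinite volume
limit, and a transfer of the resolvent equation between two coordinate systems.

In this paper we prove both main theorems of \cite{SS}, for all $\ga>0$, by a single
argument that needs none of these steps. The field couples the Fourier modes in pairs.
Let $\om_1,\om_2$ be the zero-field frequencies of such a pair, and let
$\Omega=\om_1\om_2$. We show that the contribution $R$ of the pair to the Laplace
transform of the current correlation satisfies
\begin{equation}\label{eq:intro}
1+R\;\asymp\;1+\frac{(\Omega')^2}{\la+\Omega^2},
\end{equation}
where $\la$ is the Laplace variable and $\Omega'$ is the derivative with respect to
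the wave number. The lower bound comes from one conserved quantity of the deterministic
motion. The upper bound comes from two coordinates of the resolvent equation. Since the
correlation is positive definite, an elementary inequality turns \eqref{eq:intro} into
two-sided bounds on $\kappa(t)$ at every large time.

Several ideas are borrowed. The time reversal argument in Lemma \ref{lem:gk} is from
\cite{BBO}. The invariant space of Subsection \ref{sec:reduction} is a mode-by-mode
form of the ansatz with odd kernels in \cite{BBO,TSS,SS}. Estimating a resolvent
through the symmetric part of the generator and a test function is a standard method;
see \cite{LQSY}, and \cite{B} for oscillator chains. Testing against a conserved
quantity goes back to Mazur \cite{M}. Lemma \ref{lem:tauber} is an elementary form of
the classical relation between the variance of an integrated stationary process and its
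spectral measure near zero; see \cite{DU}. We prove everything that we use, apart from
Bochner's theorem and basic facts on Markov processes driven by Poisson clocks.

\subsection{Model and main result}

Let $d\ge1$, $d^*\ge2$, $N\ge3$, $B\in\R$ and $\ga>0$. Write $\Z_N^d=\Z^d/N\Z^d$, with
unit vectors $e_1,\dots,e_d$ and discrete Laplacian $\Delta$. The notation $X\asymp Y$
means that $X/Y$ lies between two positive constants; this relation is written $\sim$
in \cite{SS}. Constants in $\asymp$ and $O(\cdot)$ may depend on the parameters of the
model, but not on $N$, the time, the Laplace variable or the wave number. We use the
two settings of \cite{SS}.

\smallskip\noindent\emph{Microcanonical setting.}
Each site $x\in\Z_N^d$ has a displacement $q_x\in\R^{d^*}$ and a velocity
$v_x\in\R^{d^*}$, subject to $\sum_xq_x=\sum_xv_x=0$. The charges are uniform. The
deterministic flow and the energy are
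\begin{gather*}
\dot q_x^j=v_x^j,\qquad
\dot v_x^j=(\Delta q^j)_x+B(\delta_{j,1}v_x^2-\delta_{j,2}v_x^1),\\
H=\frac12\sum_x\Big(|v_x|^2+\sum_{\ell=1}^d|q_{x+e_\ell}-q_x|^2\Big),
\end{gather*}
where superscripts denote components. For $E>0$, the initial law $\mu$ is the
microcanonical measure on $\{H=N^dE\}$, that is, the uniform measure on this sphere for
the Euclidean norm $\sqrt{2H}$. We put $r_x=q_{x+e_1}-q_x$.

\smallskip\noindent\emph{Canonical setting.}
Here $d=1$ and $d^*=2$, and the variables $r_x,v_x\in\R^2$, $x\in\Z_N$, are
unconstrained. The energy is $H=\frac12\sum_x(|v_x|^2+|r_x|^2)$ and the flow is
\[
\dot r_x^j=v_{x+1}^j-v_x^j,\qquad
\dot v_x^j=r_x^j-r_{x-1}^j+B_x(\delta_{j,1}v_x^2-\delta_{j,2}v_x^1).
\]
There are three cases:
\begin{itemize}
\item[(0)] zero field, $B_x=B=0$;
\item[(i)] uniform charges, $B_x=B\ne0$;
\item[(ii)] alternate charges, $B_x=(-1)^xB$ with $B\neq0$ and $N$ even.
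\end{itemize}
For $\beta>0$, the initial law $\mu$ has density proportional to $e^{-\beta H}$. We put
$E=2/\beta$, the mean energy per site.

\smallskip
In both settings, every bond $\{x,y\}$ and every component $j$ carry an independent
Poisson clock $\mathcal N^j_{x,y}$ of rate $\ga$. When it rings, $v_x^j$ and $v_y^j$
are exchanged. We denote the resulting process by $z_t$, its generator by $L$, and the
expectation with initial law $\mu$ by $\EE$. The total energy current in the direction
$e_1$ during $[0,t]$ is
\[
\mathcal J(t)=\int_0^tJ(z_s)\,ds+M(t),\qquad
M(t)=\sum_{j,x}\int_0^t\eta_x^j(z_{s-})\,d\mathcal N^j_{x,x+e_1}(s),
\]
where
\[
J=-\frac12\sum_xr_x\cdot(v_x+v_{x+e_1}),\qquad
\eta_x^j=\frac{(v_x^j)^2-(v_{x+e_1}^j)^2}{2}.
\]
Thus $J$ is the current through the springs, and $\eta_x^j$ is the energy moved from
$x$ to $x+e_1$ by an exchange. Define
\[
\kappa_N(t)=\frac{\EE[\mathcal J(t)^2]}{2N^dE^2t},
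\]
extended to $t=0$ by continuity. In the notation of \cite{SS}, this is
$\kappa_{N,E}^{1,1}(t)$ in the first setting and $\kappa^{(\#)}_{N,\beta}(t)$ in the
second.

\begin{thm}\label{thm:micro}
In the microcanonical setting, $\kappa_N(t)$ has a limit $\kappa(t)$ as $N\to\infty$,
for every $t\ge0$. If $B\ne0$, then for large $t$
\[
\kappa(t)\asymp
\begin{cases}
t^{1/4}&\text{if } d=1,\ d^*=2,\\
t^{1/2}&\text{if } d=1,\ d^*\ge3,\\
\log t&\text{if } d=2,\\
1&\text{if } d\ge3.
\end{cases}
\]
If $B=0$, the same holds with $t^{1/2}$ in the first line.
\end{thm}

\begin{thm}\label{thm:cano}
In the canonical setting, $\kappa_N(t)$ has a limit $\kappa(t)$ as $N\to\infty$, for
every $t\ge0$. For every $\ga>0$ and for large $t$,
\[
\kappa(t)\asymp
\begin{cases}
t^{1/2}&\text{in cases \textup{(0)} and \textup{(ii)}},\\
t^{1/4}&\text{in case \textup{(i)}}.
\end{cases}
\]
\end{thm}

\begin{rem}
These statements are due to \cite{SS}, and to \cite{BBO} in zero field, except for case
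(ii) with $\ga>1$. That case is conjectured in \cite{SS} and agrees with the small wave
number calculation of \cite{TSS}. On the way to the theorems, \cite{SS} also obtains
the pointwise behavior of the current correlation, including its oscillating part. Our
argument neither uses nor recovers that information.
\end{rem}

Section \ref{sec:proof} proves the two theorems together. Appendix \ref{app} contains
the general lemma on positive definite functions.

\section{Uniform and alternate charge models under both measures}\label{sec:proof}

Subsection \ref{sec:measures} records the property of $\mu$ that the two settings
share. In Subsection \ref{sec:current} we express $\kappa_N$ through the current
correlation and deduce the theorems from one proposition. The remaining three
subsections prove that proposition.

\subsection{Microcanonical and canonical measures}\label{sec:measures}

In either setting the phase space is a Euclidean space with norm $\sqrt{2H}$. The flow
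and the exchanges act by orthogonal maps, and $\mu$ is invariant under all orthogonal
maps. In particular, the process is stationary.

Let $\xi_1,\dots,\xi_n$ be any orthonormal coordinates. Changing signs of coordinates
and permuting them shows that
\begin{equation}\label{eq:orth}
\text{the products $\xi_i\xi_{i'}$, $i<i'$, are orthogonal in $L^2(\mu)$, with a common
second moment $m_N$.}
\end{equation}
In the canonical setting $m_N=\beta^{-2}$. In the microcanonical setting
$n=2d^*(N^d-1)$ and $m_N=(2N^dE)^2/(n(n+2))$, because the length of a standard Gaussian
vector in $\R^n$ is independent of its direction and has fourth moment $n(n+2)$. In both
settings,
\[
m_N\to T^2,\qquad T:=E/d^*.
\]

\subsection{Instantaneous energy current correlation}\label{sec:current}

Let $C_N(s)=N^{-d}\,\EE[J(z_0)J(z_s)]$.

\begin{lem}\label{lem:gk}
As $N\to\infty$, with an error term that does not depend on $t$,
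\[
\kappa_N(t)=\frac1{E^2}\int_0^t\Big(1-\frac st\Big)C_N(s)\,ds+\frac{\ga}{2d^*}+o(1).
\]
\end{lem}

\begin{proof}
Since $\sum_x\eta_x^j=0$, the compensator of $M$ vanishes. So $M$ is a martingale from
every initial state, and this remains true if the flow is reversed.

We claim that $\EE[M(t)\mid z_s]=0$ for $0\le s\le t$. The Markov property gives
$\EE[M(t)-M(s)\mid z_s]=0$. For fixed clocks, $z_s$ is the image of $z_0$ under an
orthogonal map, so $z_s$ is independent of the clocks. The clocks read backwards from
time $s$ are again Poisson, and each exchange is its own inverse. Hence the path read
backwards from $z_s$ is the process with the reversed flow and the same noise. An
exchange changes the sign of its own $\eta_x^j$, so the martingale of the backward path
has final value $-M(s)$. This gives $\EE[M(s)\mid z_s]=0$ and proves the claim.

The two terms of $\mathcal J(t)$ are therefore orthogonal, and by stationarity
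\[
\EE[\mathcal J(t)^2]
=2N^d\int_0^t(t-s)C_N(s)\,ds+\ga t\sum_{j,x}\EE[(\eta_x^j)^2].
\]
Finally, $\eta_x^j$ is the product of the orthogonal linear forms
$(v_x^j\mp v_{x+e_1}^j)/\sqrt2$. Their squared norms are $1$ and $1$ in the canonical
setting, and $1$ and $1-2N^{-d}$ in the microcanonical setting. By \eqref{eq:orth},
$\EE[(\eta_x^j)^2]\to T^2$.
\end{proof}

For a wave number $k=(k^1,\dots,k^d)$, let a prime denote $\partial/\partial k^1$, and
put
\[
\om(k)=2\Big(\sum_{\ell=1}^d\sin^2\frac{k^\ell}2\Big)^{1/2},
\qquad\text{so that}\quad \om'(k)=\frac{\sin k^1}{\om(k)}\in[-1,1].
\]
Let $K=(0,\pi)\times(-\pi,\pi]^{d-1}$. For a function $W$ on $K$ define
\[
I_\la[W]=\int_K\frac{(W')^2}{\la+W^2}\,dk .
\]

\begin{prop}\label{prop:key}
The functions $C_N$ are uniformly bounded and converge pointwise to a continuous
function $C$. For $0<\la\le1$, its Laplace transform
$\tilde C(\la)=\int_0^\infty e^{-\la s}C(s)\,ds$ satisfies
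\[
1+\tilde C(\la)\asymp
\begin{cases}
1+I_\la[\om^2]+(d^*-2)I_\la[\om]&\text{for uniform charges with } B\ne0,\\
1+I_\la[\om]&\text{for alternate charges, and for } B=0.
\end{cases}
\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:micro} and \ref{thm:cano}]
By Lemma \ref{lem:gk}, Proposition \ref{prop:key} and bounded convergence, the limit
$\kappa(t)$ exists and
\[
\kappa(t)=\frac{\ga}{2d^*}+\frac{F(t)}{E^2},\qquad
F(t)=\int_0^t\Big(1-\frac st\Big)C(s)\,ds .
\]
For $p=1,2$, the integrand of $I_\la[\om^p]$ is
$p^2\om^{2p-2}(\om')^2/(\la+\om^{2p})$. On $K$ we have $\om\asymp|k|$ and
$|\om'|\le1$, so the region $|k|\ge1$ contributes $O(1)$. On the sector
$\{|k|\le1,\ k^1\ge|k|/2\}$ we have $\om'\asymp1$. Using polar coordinates and
splitting at $\varepsilon=\la^{1/(2p)}$, we obtain for $0<\la\le1$
\[
I_\la[\om^p]\asymp\int_0^1\frac{\rho^{2p+d-3}}{\la+\rho^{2p}}\,d\rho
\asymp\varepsilon^{d-2}+\int_\varepsilon^1\rho^{d-3}\,d\rho
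\asymp
\begin{cases}
\la^{-1/(2p)}&\text{if } d=1,\\
1+\log(1/\la)&\text{if } d=2,\\
1&\text{if } d\ge3.
\end{cases}
\]
So in each case $1+\tilde C(1/t)\asymp\Phi(t)$ for $t\ge1$, where $\Phi(t)$ is the
asserted order: $t^{1/4}$, $t^{1/2}$, $1+\log t$ or $1$. The function $C(|s|)$ is
positive definite, as a pointwise limit of covariance functions of stationary
processes. Lemma \ref{lem:tauber} now gives $F\ge0$ and
$\kappa(t)\asymp1+F(t)\asymp\Phi(t)$.
\end{proof}

\subsection{Reduction to one wave number}\label{sec:reduction}

For $k\in\frac{2\pi}N\Z^d$, taken modulo $2\pi\Z^d$, write
$\hat\varphi(k)=N^{-d/2}\sum_xe^{-ik\cdot x}\varphi_x$. In the microcanonical setting,
\begin{equation}\label{eq:rq}
\hat r^j(k)=(e^{ik^1}-1)\,\hat q^j(k).
\end{equation}
In the canonical setting we take \eqref{eq:rq} as the definition of $\hat q^j(k)$ for
$k\ne0$. From now on the two settings are treated alike.

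For $k\in K$, let $k_j=k$ for all $j=1,\dots,d^*$, with one exception: for alternate
charges, let $k_2=k+\pi$. Put $\om_j=\om(k_j)$ and $\om_j'=\om'(k_j)$. For
$k\in K_N:=K\cap\frac{2\pi}N\Z^d$, define the complex linear observables
\[
U_j=\om_j\,\hat q^j(k_j),\qquad V_j=\hat v^j(k_j).
\]
The generator of the noise maps $v_x^j$ to $\ga(\Delta v^j)_x$, and multiplication by
$(-1)^x$ shifts the wave number by $\pi$. Hence, in every case,
\begin{equation}\label{eq:linear}
LU_j=\om_jV_j,\qquad
LV_j=-\om_jU_j-\ga\om_j^2V_j+B(\delta_{j,1}V_2-\delta_{j,2}V_1).
\end{equation}

Write $X\wedge Y=\operatorname{Im}(\overline XY)$. This product is real bilinear and
antisymmetric. Consider the real observables
\[
a_j=U_j\wedge V_j,\quad b_1=U_1\wedge V_2,\quad b_2=V_1\wedge U_2,\quad
g=U_1\wedge U_2,\quad h=V_1\wedge V_2 .
\]
An exchange affects only one component of the velocities, so it changes at most one
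factor of each of these products. On them, the noise therefore obeys the Leibniz rule,
as the flow does: $L(X\wedge Y)=LX\wedge Y+X\wedge LY$. With $\jb=3-j$,
\eqref{eq:linear} gives
\begin{equation}\label{eq:six}
\begin{aligned}
La_j&=Bb_j-\ga\om_j^2a_j&&(j=1,2),\\
Lb_j&=-Ba_j-\om_\jb\,g+\om_jh-\ga\om_\jb^2\,b_j&&(j=1,2),\\
Lg&=\om_2b_1+\om_1b_2,\\
Lh&=-\om_1b_1-\om_2b_2-\ga(\om_1^2+\om_2^2)h,\\
La_j&=-\ga\om_j^2a_j&&(j\ge3).
\end{aligned}
\end{equation}
For every $k\in K$, these formulas define a matrix $L_k$ on a Euclidean space with
orthonormal basis $a_1,\dots,a_{d^*},b_1,b_2,g,h$ and inner product
$\langle\cdot,\cdot\rangle$. By inspection,
\[
L_k=A-D,
\]
where $D$ collects the terms containing $\ga$ and is diagonal and nonnegative, and $A$
is antisymmetric. In particular, $e^{sL_k}$ is a contraction for $s\ge0$. Put
$w_k=\sum_{j=1}^{d^*}\om_j'a_j$.

\begin{lem}\label{lem:limit}
The functions $C_N$ are uniformly bounded and converge pointwise to the continuous
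function
\[
C(s)=\frac{2T^2}{(2\pi)^d}\int_K\langle w_k,e^{sL_k}w_k\rangle\,dk .
\]
\end{lem}

\begin{proof}
For each $j$, as $k$ runs through $K_N$, the wave numbers $\pm k_j$ run exactly once
through those whose first coordinate is neither $0$ nor $\pi$. By Parseval's identity,
$2H$ equals $2\sum_{k\in K_N}\sum_j(|U_j|^2+|V_j|^2)$ plus the contribution of the
remaining modes. So the real and imaginary parts of all the $\sqrt2\,U_j$ and
$\sqrt2\,V_j$ belong to one orthonormal system of coordinates. Each of the observables
$a_j,b_j,g,h$ has the form $\frac12(\xi_1\xi_4-\xi_2\xi_3)$ in four of these
coordinates, and no two of them share a monomial. By \eqref{eq:orth}, these observables,
for all $k\in K_N$ together, are orthogonal in $L^2(\mu)$ and have second moment
$m_N/2$.

Next we apply Parseval's identity to $J$. By \eqref{eq:rq} and
$(e^{-ik^1}-1)(1+e^{ik^1})=-2i\sin k^1$,
\[
J=J_0-\sum_j\sum_{k\ne0}\sin k^1\;\hat q^j(k)\wedge\hat v^j(k)
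=J_0-2\sum_{k\in K_N}w_k,\qquad J_0=-\sum_j\hat r^j(0)\hat v^j(0),
\]
since the terms $k$ and $-k$ are equal. The term $J_0$ is zero in the microcanonical
setting and has second moment $2\beta^{-2}$ in the canonical setting, while $J-J_0$ has
second moment $O(N^d)$. By the Cauchy--Schwarz inequality, dropping $J_0$ changes
$C_N(s)$ by $O(N^{-d/2})$. By \eqref{eq:six} and Dynkin's formula,
$\EE[w_k(z_s)\mid z_0]=(e^{sL_k}w_k)(z_0)$. Therefore
\[
C_N(s)=\frac{2m_N}{N^d}\sum_{k\in K_N}\langle w_k,e^{sL_k}w_k\rangle+O(N^{-d/2}).
\]
The summand is continuous in $(k,s)\in K\times[0,\infty)$ and has absolute value at most
$d^*$. The lemma follows from the convergence of Riemann sums and dominated
convergence.
\end{proof}

\subsection{Estimate of the resolvent}

We restrict $L_k$ to the invariant subspace spanned by $a_1,a_2,b_1,b_2,g,h$, and put
\[
w=\om_1'a_1+\om_2'a_2,\qquad R=R_k(\la)=\langle w,(\la-L_k)^{-1}w\rangle,\qquad
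\Omega=\om_1\om_2 .
\]
Note that $\Omega'=\om_1'\om_2+\om_2'\om_1$.

\begin{lem}\label{lem:resolvent}
Let $B\ne0$. Uniformly in $k\in K$ and $0<\la\le1$,
\[
1+R\asymp1+\frac{(\Omega')^2}{\la+\Omega^2}.
\]
\end{lem}

\begin{proof}
Put $Q=\la+D$ and let $u$ solve $(Q-A)u=w$. Denote its coordinates by
$u_{a_j},u_{b_j},u_g,u_h$. Since $A$ is antisymmetric,
\begin{equation}\label{eq:energy}
R=\langle u,Qu\rangle=\la|u|^2
+\ga\sum_{j=1}^2\big(\om_j^2u_{a_j}^2+\om_\jb^2u_{b_j}^2+\om_j^2u_h^2\big).
\end{equation}

\emph{Lower bound.} By \eqref{eq:six}, the vector
\[
f=\om_2a_1+\om_1a_2-Bg
\]
satisfies $Af=0$. Hence $\Omega'=\langle f,w\rangle=\langle f,Qu\rangle$, and the
Cauchy--Schwarz inequality gives
\[
(\Omega')^2\le R\,\langle f,Qf\rangle
=R\,\big(\la(B^2+\om_1^2+\om_2^2)+2\ga\Omega^2\big).
\]
As $\om_j^2\le4d$, this proves the lower bound.

\emph{Upper bound.} The $b_j$-coordinate of the equation $(Q-A)u=w$ reads
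\begin{equation}\label{eq:bj}
Bu_{a_j}+\om_\jb\,u_g=\om_ju_h+(\la+\ga\om_\jb^2)u_{b_j}=O(\sqrt R),
\end{equation}
where the estimate follows from \eqref{eq:energy}, $\la\le1$ and $\om_\jb^2\le4d$.
Multiply \eqref{eq:bj} for $j=1$ by $\om_1$. Since $\om_1u_{a_1}=O(\sqrt R)$ by
\eqref{eq:energy}, we get $\Omega u_g=O(\sqrt R)$. Also $\la u_g^2\le R$, so
\[
(\la+\Omega^2)u_g^2=O(R).
\]
Now multiply \eqref{eq:bj} by $\om_j'$ and sum over $j=1,2$. Since
$R=\om_1'u_{a_1}+\om_2'u_{a_2}$,
\[
BR=-\Omega'u_g+O(\sqrt R)
=O\bigg(\sqrt R\,\Big(1+\frac{|\Omega'|}{\sqrt{\la+\Omega^2}}\Big)\bigg).
\]
If $R>0$, dividing by $|B|\sqrt R$ and squaring gives the upper bound. If $R=0$, that
bound is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

The first assertion is Lemma \ref{lem:limit}. By that lemma, Fubini's theorem and the
last line of \eqref{eq:six},
\[
\tilde C(\la)=\frac{2T^2}{(2\pi)^d}\int_K
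\Big(R_k(\la)+(d^*-2)\frac{(\om')^2}{\la+\ga\om^2}\Big)dk .
\]
If $B=0$, then $R_k(\la)=2(\om')^2/(\la+\ga\om^2)$ by the first line of
\eqref{eq:six}, and so $\tilde C(\la)\asymp I_\la[\om]$. If $B\ne0$, Lemma
\ref{lem:resolvent} gives
\[
1+\tilde C(\la)\asymp1+I_\la[\Omega]+(d^*-2)I_\la[\om].
\]
For uniform charges $\Omega=\om^2$. For alternate charges $d^*=2$, $K=(0,\pi)$ and
\[
\Omega(k)=4\sin\frac k2\cos\frac k2=\om(2k).
\]
Since $\om(2\pi-k)=\om(k)$, a change of variable gives $I_\la[\Omega]=4I_\la[\om]$.
This proves the proposition. \qed

\begin{rem}
As far as orders of magnitude are concerned, the field replaces the dispersion relation
$\om$ by $\Omega$. For uniform charges, $\Omega$ vanishes to second order at $k=0$,
which halves the exponent. For alternate charges, $\Omega$ is the zero-field dispersion
relation at twice the wave number. This explains why cases (0) and (ii) have the same
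exponent, a point left open in \cite{SS}.
\end{rem}

\appendix

\section{Positive definite functions and Laplace transform}\label{app}

We use Bochner's theorem in the following form \cite[Section XIX.2]{F}: a continuous
positive definite function $C:\R\to\R$ can be written as
$C(s)=\int_\R\cos(sy)\,\nu(dy)$ for a finite nonnegative measure $\nu$.

\begin{lem}\label{lem:tauber}
Let $C:\R\to\R$ be continuous and positive definite, and put
\[
F(t)=\int_0^t\Big(1-\frac st\Big)C(s)\,ds,\qquad
\tilde C(\la)=\int_0^\infty e^{-\la s}C(s)\,ds .
\]
Then $F\ge0$. If $\Phi$ is nondecreasing and $1+\tilde C(1/t)\asymp\Phi(t)$ for
$t\ge1$, then $1+F(t)\asymp\Phi(t)$ for $t\ge1$.
\end{lem}

\begin{proof}
By Bochner's theorem and Fubini's theorem, for $t>0$ and $0<\delta\le1$,
\[
F(t)=t\int\frac{1-\cos ty}{(ty)^2}\,\nu(dy),\qquad
\delta\,\tilde C(\delta/t)=t\int\frac{\delta^2}{\delta^2+(ty)^2}\,\nu(dy),
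\]
where the first integrand equals $1/2$ at $y=0$. In particular $F\ge0$. For all real
$x$,
\[
\frac13\Big(\frac{\delta^2}{\delta^2+x^2}-\frac{2\delta^2}{1+x^2}\Big)
\le\frac{1-\cos x}{x^2}\le\frac3{1+x^2}.
\]
Indeed, the left side is at most $0$ for $|x|\ge1$. For $|x|\le1$ it is at most $1/3$,
while the middle term is at least $\frac12-\frac1{24}$. The second inequality follows
from $1-\cos x\le\min(2,x^2/2)$. Taking $x=ty$ and integrating, we get
\[
\frac\delta3\Big(\tilde C(\delta/t)-2\delta\,\tilde C(1/t)\Big)
\le F(t)\le3\,\tilde C(1/t).
\]
Choose $c\ge1$ such that $\Phi(t)/c\le1+\tilde C(1/t)\le c\,\Phi(t)$ for all $t\ge1$,
and take $\delta=1/(4c^2)$. Then $1+F(t)\le3c\,\Phi(t)$. Since
$\Phi(t/\delta)\ge\Phi(t)$, also
\[
1+F(t)\ge\frac\delta3\Big(\frac{\Phi(t/\delta)}c-2\delta c\,\Phi(t)\Big)
\ge\frac{\delta}{6c}\,\Phi(t).\qedhere
\]
\end{proof}

\end{document}
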